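\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Negative products of third Chern forms]{Negative products of third Chern forms for Griffiths positive vector bundles}
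\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan proved that the third Chern form of a Griffiths positive vector bundle is weakly positive. We show that a wedge product of such forms can be a negative volume form. Thus Griffiths' question on Chern--Weil forms has a negative answer even for orthogonal direct sums of bundles of rank three. As an application, we obtain an obstruction that depends only on the leading term of a polynomial in the Chern forms. It rules out all Schur forms of degree $n$ except for a proportion of at most $e^{-0.47\sqrt n}$, when $n$ is large. We also show that twisting by a power of the determinant cannot restore positivity if the exponent tends to zero with the rank.
\end{abstract}

\maketitle

\section*{Introduction}

Characteristic classes of positive vector bundles satisfy many inequalities, and it is natural to ask which of them already hold \emph{pointwise} for the Chern--Weil representatives. Let $(E,h)$ be a Hermitian holomorphic vector bundle of rank $r$ with Chern curvature $R^E$, and write
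\[
\det\Bigl(\mathrm{Id}_E+\frac{\ii}{2\pi}R^E\Bigr)=\sum_{k=0}^r c_k(E,h).
\]
A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$ determines the \emph{Schur polynomial} and the \emph{Chern monomial}
\[
P_\lambda=\det(c_{\lambda_i-i+j}),\qquad c_\lambda=c_{\lambda_1}c_{\lambda_2}\cdots .
\]
Evaluated on the Chern forms, both give real $(n,n)$-forms. By the theorem of Fulton--Lazarsfeld \cite{FL}, the $P_\lambda$ generate the cone of polynomials that are numerically positive on ample bundles. The pointwise problem, in its weak form, reads as follows.

\begin{que}[Griffiths \cite{Gri}]\label{que}
Is $P_\lambda(c(E,h))$ weakly positive whenever $(E,h)$ is Griffiths positive of rank at least $\lambda_1$?
\end{que}

The answer is affirmative for $c_2$ \cite{Gri,Fag} and for the signed Segre forms \cite{Gul}. Further positive combinations of Schur forms were found in \cite{DF,Fag}. All Schur forms are positive under the stronger hypothesis of Nakano or dual Nakano positivity \cite{Fin}; see also \cite{Li}. Recently Wan \cite{Wan} proved that $c_3(E,h)$ is weakly positive for every Griffiths positive bundle of rank at least three. In the other direction, Du \cite{Du} gave the first counterexample: for every $r\ge9$, the top Chern form of a Griffiths positive bundle of rank $r$ can be negative.

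One would now like to know how far the failure extends. Du's curvature tensor contains a block of rank six, built from the Breuer--Hall map, so it leaves open what happens for bundles assembled from pieces covered by Wan's theorem. Numerically there is no difficulty, since products of Schur classes of several ample bundles are positive \cite{FL}. Weak positivity of arbitrary forms is not preserved by wedge products \cite{HK,BP}, but one might hope that Chern forms of low degree lie in a smaller cone which is.

\medskip
\noindent\textbf{Main results.}
Our first theorem shows that no such cone contains the third Chern forms.

\begin{thm}\label{thm:product}
There exist an integer $N$ and Griffiths positive Hermitian metrics $h_1,\dots,h_N$ on the bundle $E=\cO(1)^{\oplus3}$ over $\PP^{3N}$ such that
\[
c_3(E,h_1)\wedge c_3(E,h_2)\wedge\cdots\wedge c_3(E,h_N)<0
\]
on a nonempty open set. In particular, an orthogonal direct sum of Griffiths positive bundles of rank three can have a negative top Chern form.
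\end{thm}

Fix such an $N$. Let $\lambda'$ denote the conjugate of a partition $\lambda$, let $<$ be the lexicographic order, and put
\[
\gamma(\lambda):=\sum_{i\ge1}\Bigl\lfloor\frac{\lambda_i-\lambda_{i+1}}3\Bigr\rfloor .
\]

\begin{thm}\label{thm:schur}
Let $\lambda$ be a partition of $n$ with $\gamma(\lambda)\ge N$, let $r\ge\lambda_1$, and let
\[
P=P_\lambda+\sum_{|\nu|=n,\ \nu'<\lambda'}a_\nu P_\nu
\]
with arbitrary real coefficients $a_\nu$. Then the bundle $E=\cO(1)^{\oplus r}$ over $\PP^n$ has a Griffiths positive metric $h$ such that $P(c(E,h))<0$ on a nonempty open set. This applies in particular to $P=P_\lambda$ and to $P=c_\lambda$.
\end{thm}

For example, the Schur form of the staircase $(3N,3N-3,\dots,6,3)$ can be negative, and adding lower terms does not help, however large their coefficients are. Most partitions satisfy the hypothesis of Theorem~\ref{thm:schur}, and we obtain the following.

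\begin{cor}\label{cor:density}
For all large $n$, the proportion of partitions $\lambda$ of $n$ for which Question~\ref{que} has an affirmative answer is at most $e^{-0.47\sqrt n}$.
\end{cor}

Another possible repair is to twist the bundle. If $E$ is Griffiths positive, then $E\otimes\det E$ is Nakano positive by Demailly--Skoda \cite{DS}, so its Schur forms are positive by \cite{Fin}. For real $t$, define the Chern forms of $E\otimes(\det E)^t$ by means of the curvature $R^E+t(\tr R^E)\mathrm{Id}_E$. Since the trace is a sum of $r$ positive forms, an exponent of order $1/r$ might be expected to suffice. In fact the exponent $1$ is optimal up to an absolute constant.

\begin{thm}\label{thm:twist}
There is a constant $t_0>0$ with the following property. For every sufficiently large $r$, the bundle $E=\cO(1)^{\oplus r}$ over $\PP^r$ has a Griffiths positive metric such that, at some point,
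\[
c_r\bigl(E\otimes(\det E)^t\bigr)<0\qquad\text{for all }0\le t\le t_0 .
\]
\end{thm}

\begin{rem}
Du's example can also serve as the input of Section~\ref{sec3}. One then obtains Theorem~\ref{thm:twist} for all $r\ge9$, and the conclusion of Theorem~\ref{thm:schur} whenever $\lambda_i-\lambda_{i+1}\ge9$ for some $i$. The latter implies Corollary~\ref{cor:density} with a smaller constant in the exponent. Theorem~\ref{thm:product} is what reaches partitions all of whose gaps are at most three.
\end{rem}

\begin{rem}
We do not determine the smallest rank in which Question~\ref{que} fails, and in particular we do not decide whether $c_4$ is weakly positive. We also do not decide whether Theorem~\ref{thm:product} has an analogue for $c_2$. The integer $N$ comes from limiting arguments, and we have not estimated it.
\end{rem}

\noindent\textbf{Proof idea and organization of the paper.}

\smallskip
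\noindent\emph{Proof idea.}
Let $\cC_3$ be the cone of curvature matrices that are sums of Griffiths semipositive pieces, each supported on a three-dimensional subspace of the fiber. These subspaces may overlap. By cutting every piece into many small copies, we show that the determinant of a member of $\cC_3$ is a limit of fiber integrals of products of third Chern forms. It therefore suffices to find a negative determinant in $\cC_3$.

An averaging argument places in $\cC_3$ a matrix $\Theta_0$ of size four, close to the one defined by Robertson's positive map \cite{Rob}. Adding many auxiliary rows and variables, without leaving $\cC_3$, has the effect of dividing the $j$-th coefficient of a polynomial $\det(\Theta+sY)$ by $j!$. Here $Y$ is the curvature matrix of a tautological quotient bundle. We apply this operation to $\Theta_0$ once for such a matrix and once for a transposed one. An explicit computation shows that the result can be negative.

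Robertson's map is the four-dimensional member of the Breuer--Hall family \cite{Bre,Hall}. The idea of using this family, together with Gaussian moments, against Question~\ref{que} is due to Du \cite{Du}.

\smallskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec1} fixes the notation and reduces the theorems to linear algebra. Theorem~\ref{thm:product} is proved in Section~\ref{sec2}, and the remaining results in Section~\ref{sec3}.

\section{Differential forms and curvature matrices}\label{sec1}

This section collects the pointwise formalism. All forms have constant coefficients on a finite-dimensional complex vector space $V$, and linear coordinates are identified with their differentials.

\subsection{Differential forms}
For $(p,0)$-forms $\varphi,\psi$, set
\[
[\varphi,\psi]:=(\ii)^{p^2}\varphi\wedge\overline\psi,\qquad[\varphi]:=[\varphi,\varphi].
\]
Then
\begin{equation}\label{eq:mult}
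[\varphi,\psi]\wedge[\varphi',\psi']=[\varphi\wedge\varphi',\psi\wedge\psi'].
\end{equation}
Forms of even degree commute, and we often omit the wedge sign between them. If $v_1,\dots,v_n$ are coordinates on $V$, the sign of a real $(n,n)$-form is that of its quotient by $[v_1\wedge\cdots\wedge v_n]$. A real $(p,p)$-form is \emph{weakly positive} if its restriction to every $p$-dimensional subspace is positive.

We shall often replace $V$ by $V\oplus\C^m$. The coordinates $w=(w_1,\dots,w_m)$ of the second factor are then called \emph{new coordinates}. For a form $\Omega$ on $V\oplus\C^m$, we denote by $\int_w\Omega$ the form on $V$ which is the coefficient of $[w_1\wedge\cdots\wedge w_m]$ in $\Omega$. If $\Omega$ is real and has top degree, then $\Omega$ and $\int_w\Omega$ have the same sign.

\subsection{Curvature matrices}

\begin{defn}
A \emph{curvature matrix} of size $r$ on $V$ is an $r\times r$ matrix $\Theta$ of $(1,1)$-forms
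\[
\Theta_{ij}=\sum_{a,b}\Theta_{ijab}[v_a,v_b],\qquad\overline{\Theta_{ij}}=\Theta_{ji}.
\]
It is \emph{semipositive} (resp.\ \emph{positive}) if the Hermitian matrix $\Theta(\xi)=\bigl(\sum_{a,b}\Theta_{ijab}\xi_a\overline{\xi_b}\bigr)_{i,j}$ is positive semidefinite (resp.\ definite) for every $0\ne\xi\in V$.
\end{defn}

Semipositivity is preserved by sums, direct sums, transposition, linear pullback, and the maps $\Theta\mapsto B\Theta B^*$ with $B$ a constant rectangular matrix. Every semipositive curvature matrix is a limit of positive ones.

In a unitary frame at a point, $\frac{\ii}{2\pi}R^E$ is a curvature matrix, and it is positive exactly when $(E,h)$ is Griffiths positive there. Conversely, the metric $h_{i\bar j}=\delta_{ij}-2\pi\sum\Theta_{ijab}v_a\overline{v_b}$ realizes a given $\Theta$ at the origin; compare \cite[Proposition~2.10]{Fin}. This suffices for the local versions of our theorems. To state them on projective space we use the following result.

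\begin{prop}[Du {\cite[Section~3]{Du}}]\label{prop:realize}
For every positive curvature matrix $\Theta$ of size $r$ on $\C^n$, the bundle $\cO(1)^{\oplus r}$ over $\PP^n$ has a smooth Griffiths positive metric whose curvature matrix at the origin of the standard affine chart is $\Theta$.
\end{prop}

Negativity of a top-degree form is an open condition. Hence it is enough, in each of our theorems, to construct \emph{semipositive} curvature matrices for which the form in question is negative.

\subsection{Determinant formulas}
For a column $u=(u_1,\dots,u_r)^\top$ of $(1,0)$-forms, put
\[
Y_u:=\bigl([u_i,u_j]\bigr)_{1\le i,j\le r},\qquad\alpha_u:=\tr Y_u=\sum_i[u_i].
\]
The matrix $Y_u$ is semipositive. Write $u_I$ for the wedge product of the $u_i$, $i\in I$, in increasing order. By \eqref{eq:mult},
\begin{equation}\label{eq:minor}
\det(Y_u)_{I,J}=j!\,[u_I,u_J]\quad(|I|=|J|=j),\qquad\sum_{|I|=j}[u_I]=\frac{\alpha_u^j}{j!}.
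\end{equation}

\begin{lemma}\label{lem:cayley}
Let $\Theta$ have size $r$, and let $w=(w_1,\dots,w_r)$ be new coordinates. Then, for $k\ge1$,
\[
\int_w\det(\Theta+Y_w)^k=k(k+1)\cdots(k+r-1)\,(\det\Theta)^{k-1}.
\]
\end{lemma}

\begin{proof}
For commuting symbols $\partial=(\partial_{ij})$ one has
\[
\frac1{r!}\Bigl(\sum_{i,j}[w_i,w_j]\partial_{ij}\Bigr)^r=[w_1\wedge\cdots\wedge w_r]\det(\partial).
\]
Taylor's formula therefore gives $\int_wf(\Theta+Y_w)=(\det(\partial)f)(\Theta)$ for every polynomial $f$ on $M_r(\C)$. Now apply Cayley's identity $\det(\partial)\det^k=k(k+1)\cdots(k+r-1)\det^{k-1}$; see \cite{CSS}.
\end{proof}

We also need a Gaussian description of $\det\Theta$ in which variances may be negative. Diagonalizing the Hermitian tensor $\Theta_{ijab}$, we can write
\[
\Theta_{ij}=\sum_a\varepsilon_a[\theta_i^a,\theta_j^a],\qquad\varepsilon_a=\pm1,
\]
with $(1,0)$-forms $\theta^a_i$. Take complex variables $z_a$, and define a linear functional on polynomials in $z,\bar z$ by
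\[
\EE\bigl(z^{\mathbf k}\bar z^{\mathbf l}\bigr)=\delta_{\mathbf k\mathbf l}\,\mathbf k!\,\varepsilon^{\mathbf k}
\]
in multi-index notation. It is multiplicative on polynomials in disjoint sets of variables. We say that the column $Z$ with entries $Z_i=\sum_az_a\theta_i^a$ \emph{represents} $\Theta$. Then $BZ$ represents $B\Theta B^*$. A sum of columns depending on disjoint sets of variables represents the sum of the corresponding matrices.

\begin{lemma}\label{lem:wick}
If $Z$ represents $\Theta$, then $\det\Theta=\EE[Z_1\wedge\cdots\wedge Z_r]$.
\end{lemma}

\begin{proof}
The definition of $\EE$ gives Wick's formula
\[
\EE(z_{a_1}\cdots z_{a_r}\bar z_{b_1}\cdots\bar z_{b_r})=\sum_{\pi\in S_r}\prod_i\varepsilon_{a_i}\delta_{a_i,b_{\pi(i)}}.
\]
After reordering the conjugate factors, \eqref{eq:mult} shows that the contribution of $\pi$ to $\EE[Z_1\wedge\cdots\wedge Z_r]$ is $\operatorname{sgn}(\pi)\prod_i\Theta_{i\pi(i)}$.
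\end{proof}

\section{Products of third Chern forms}\label{sec2}

We first reduce Theorem~\ref{thm:product} to a statement about a single determinant, and then construct that determinant.

\subsection{Reduction to a single curvature matrix}

\begin{defn}
A curvature matrix $\Theta$ of size $r$ belongs to $\cC_3$ if it is a finite sum
\begin{equation}\label{eq:C3}
\Theta=\sum_{k=1}^KB_k\Theta^{(k)}B_k^*,
\end{equation}
where each $B_k$ is a constant $r\times3$ matrix and each $\Theta^{(k)}$ is semipositive of size three.
\end{defn}

For fixed $r$ and $V$ these matrices form a convex cone. The class $\cC_3$ is preserved by transposition, by linear pullback, and by adding zero rows and columns. It contains $\alpha I$ for every semipositive $(1,1)$-form $\alpha$. It also contains $A\Theta A^*$ whenever $\Theta$ is semipositive and $A$ has rank at most three, because $A$ then factors through $\C^3$. Finally, the average of a continuous family in $\cC_3$ over a compact group lies in the convex hull of that family, and hence in $\cC_3$.

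\begin{prop}\label{prop:split}
Suppose that $\Theta\in\cC_3$ has size $n=\dim V$ and $\det\Theta<0$. Then, for some $N$, there are semipositive curvature matrices $\Psi_1,\dots,\Psi_N$ of size three on $\C^{3N}$ with
\[
\det\Psi_1\wedge\cdots\wedge\det\Psi_N<0.
\]
\end{prop}

\begin{proof}
Write $\Theta$ as in \eqref{eq:C3}, and let $L$ be a large integer. For every pair $\nu=(k,l)$ with $1\le k\le K$ and $1\le l\le L$, put $B_\nu=B_k$ and take three new coordinates $w^\nu$. Define
\[
\Psi^\nu=Y_{w^\nu}+\frac3L\,\Theta^{(k)},\qquad\ell=\sum_\nu B_\nu w^\nu,\qquad
\Omega_L=[\ell_1]\cdots[\ell_n]\prod_\nu\det\Psi^\nu .
\]
The matrices $\Psi^\nu$ are semipositive, and $\Omega_L$ has top degree on $V\oplus\C^{3KL}$. We claim that
\begin{equation}\label{eq:split}
\lim_{L\to\infty}6^{-KL}\int_w\Omega_L=\det\Theta .
\end{equation}

Fix a column representing each $\Theta^{(k)}$, and let $Z^\nu$ be a copy of it with its own variables $z^\nu$. Let $\zeta_\nu$ be further variables of sign $+1$, and put $\tau=\sqrt{3/L}$. Then $\zeta_\nu w^\nu+\tau Z^\nu$ represents $\Psi^\nu$. By Lemma~\ref{lem:wick}, $\Omega_L=\EE[\Lambda]$, where
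\[
\Lambda=\ell_1\wedge\cdots\wedge\ell_n\wedge\bigwedge_\nu\bigwedge_{i=1}^3(\zeta_\nu w_i^\nu+\tau Z_i^\nu).
\]
If all $\zeta_\nu\ne0$, we may subtract $\sum_\nu\zeta_\nu^{-1}B_\nu(\zeta_\nu w^\nu+\tau Z^\nu)$ from $\ell$ without changing $\Lambda$. This replaces $\ell$ by $-\tau\sum_\nu\zeta_\nu^{-1}B_\nu Z^\nu$. The first $n$ factors now give an $(n,0)$-form on $V$, so the terms $\tau Z_i^\nu$ in the other factors drop out.

Decompose
\[
\bigwedge_{p=1}^n\Bigl(\sum_\nu B_\nu Z^\nu\Bigr)_p=\sum_{\mathbf j}\Lambda_{\mathbf j},
\]
where $\Lambda_{\mathbf j}$ has degree $j_\nu$ in $z^\nu$. Here $\sum_\nu j_\nu=n$, and $j_\nu\le3$ because $Z^\nu$ has three entries. We obtain the polynomial identity
\[
\Lambda=(-\tau)^n\sum_{\mathbf j}\Bigl(\prod_\nu\zeta_\nu^{3-j_\nu}\Bigr)\Lambda_{\mathbf j}\wedge\bigwedge_{\nu}\bigwedge_{i=1}^3w_i^\nu .
\]
Terms with different $\mathbf j$ are orthogonal for $\EE$, and $\EE|\zeta_\nu|^{2k}=k!$. Hence
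\[
6^{-KL}\int_w\Omega_L=L^{-n}\sum_{\mathbf j}\Bigl(\prod_\nu\frac{3^{j_\nu}(3-j_\nu)!}{6}\Bigr)\EE[\Lambda_{\mathbf j}].
\]
On the other hand, $\sum_\nu B_\nu Z^\nu$ represents $L\Theta$, so
\[
\det\Theta=L^{-n}\sum_{\mathbf j}\EE[\Lambda_{\mathbf j}].
\]
The number $3^j(3-j)!/6$ equals $1$ for $j=0$ and $j=1$. The two sums thus differ only at indices with some $j_\nu\ge2$, and there are $O(L^{n-1})$ such indices. Both the weight and the form $\EE[\Lambda_{\mathbf j}]$ range over finite sets independent of $L$. This proves \eqref{eq:split}.

Choose $L$ with $\Omega_L<0$. Replace each factor $[\ell_p]$ by the determinant of the semipositive matrix $\diag([\ell_p],[w_p'],[w_p''])$, where $w_p',w_p''$ are new coordinates. The sign does not change, and the proposition follows with $N=n+KL$.
\end{proof}

\subsection{Two members of the cone}
The first is obtained from the familiar averaging that computes the Schmidt number of isotropic states \cite{TH}.

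\begin{lemma}\label{lem:iso}
If $u$ has $r\ge3$ entries, then $Y_u+\frac13\alpha_uI_r\in\cC_3$.
\end{lemma}

\begin{proof}
Average the map $X\mapsto\Pi X\Pi$ over all orthogonal projections $\Pi$ of rank three in $\C^r$. By Schur's lemma, the average is $X\mapsto aX+b(\tr X)I$. Its value at $I$ gives $a+br=3/r$, and its trace as an operator on $M_r(\C)$ gives $ar^2+br=9$. Thus $a>0$ and
\[
\frac ba=\frac{r-3}{3r-1}\le\frac13 .
\]
Since $aY_u+b\alpha_uI$ and $\alpha_uI$ lie in $\cC_3$, the lemma follows.
\end{proof}

For the second, let $v=(v_1,\dots,v_4)^\top$ be the coordinates of $\C^4$, and write
\[
Y=Y_v,\qquad\alpha=\alpha_v,\qquad J=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix},\qquad\wt X=JX^\top J^{-1}.
\]
Note that $\wt Y=Y_{Jv}^\top$.

\begin{lemma}\label{lem:rob}
The matrix $\Theta_0:=15\,\alpha I_4-13\,(Y+\wt Y)$ belongs to $\cC_3$.
\end{lemma}

\begin{proof}
Put $R=\alpha I-Y-\wt Y$. For $\xi\in\C^4$,
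\[
R(\xi)=|\xi|^2I-\xi\xi^*-(J\bar\xi)(J\bar\xi)^* .
\]
The vectors $\xi$ and $J\bar\xi$ are orthogonal and have the same length, so $R$ is semipositive. This is the curvature matrix of Robertson's map.

Under conjugation by the compact symplectic group $G=\{g\in U(4):gJg^\top=J\}$, the space $M_4(\C)$ is the orthogonal sum of three irreducible representations:
\[
\C I,\qquad W=\{X:\wt X=X,\ \tr X=0\},\qquad\{X:\wt X=-X\}.
\]
Their dimensions are $1$, $5$ and $10$. Let $A=\diag(1,\sqrt2,1,0)$, and define
\[
T(X)=\int_G(gAg^*)\,X\,(gAg^*)\,dg .
\]
As $A$ has rank three, $T(R)\in\cC_3$.

By Schur's lemma, $T$ is a scalar on each summand. This scalar is the normalized trace of the compression of $X\mapsto AXA$ to that summand. On $\C I$ it is $\frac14\tr A^2=1$. In terms of matrix units, an orthogonal basis of $W$ is
\[
\diag(1,-1,1,-1),\quad E_{12}+E_{43},\quad E_{21}+E_{34},\quad E_{14}-E_{23},\quad E_{32}-E_{41}.
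\]
The quotient $\tr(AXAX^*)/\tr(XX^*)$ is $1$ for the first basis vector and $\sqrt2/2$ for each of the other four. So $T$ acts on $W$ by
\[
\kappa=\frac{1+2\sqrt2}5 .
\]
The matrix $R-\frac12\alpha I$ takes values in $W$, and therefore
\[
T(R)=\frac{1+\kappa}2\,\alpha I-\kappa\,(Y+\wt Y),\qquad
\Theta_0=\frac{13}\kappa\,T(R)+\frac{17\kappa-13}{2\kappa}\,\alpha I .
\]
The inequality $17\kappa>13$ amounts to $17\sqrt2>24$, that is, to $578>576$. Hence $\Theta_0\in\cC_3$.
\end{proof}

\subsection{A limit formula}
For a polynomial in $s$ whose coefficients are forms, define
\[
\cB_s\Bigl(\sum_ja_js^j\Bigr):=\sum_j\frac{a_j}{j!}.
\]
The next lemma obtains this operation as a limit of determinants.

\begin{lemma}\label{lem:borel}
Let $\Theta$ be a curvature matrix of size $r$ on $V$, and let $u$ be a column of $r$ forms of type $(1,0)$ on $V$. For $m\ge3$, take new coordinates $w=(w_1,\dots,w_m)$ and set
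\[
U=\begin{pmatrix}m^{-1/2}u\\ w\end{pmatrix},\qquad
S_m(\Theta,u)=(\Theta\oplus0_m)+Y_U+\tfrac13\alpha_UI_{r+m}.
\]
Then
\[
\lim_{m\to\infty}\frac1{m!}\int_w\det S_m(\Theta,u)=\frac32\,\cB_s\det(\Theta+sY_u).
\]
If $\Theta\in\cC_3$, then $S_m(\Theta,u)\in\cC_3$.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:iso}. For the limit, define forms $d_{jb}$ on $V$ by
\[
\det(\Theta+sY_u+xI_r)=\sum_{j+b\le r}d_{jb}\,s^jx^b .
\]
Expand $\det S_m(\Theta,u)$ in the minors of $Y_U$ and the complementary minors of
\[
\bigl(\Theta+\tfrac13\alpha_UI_r\bigr)\oplus\tfrac13\alpha_UI_m .
\]
A nonzero term uses row and column sets of $Y_U$ of the form $I\cup M$ and $I'\cup M$. Here $M$ is a set of $m-k$ of the last $m$ indices, and $I,I'$ are sets of $j$ of the first $r$ indices. By \eqref{eq:minor}, the corresponding minor of $Y_U$ is
\[
\frac{(m-k+j)!}{j!\,m^j}\,\det(Y_u)_{I,I'}\,[w_M].
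\]
The sign of the term depends only on $I$ and $I'$, and it is the sign occurring in the same expansion in size $r$. Summing over $I,I',M$, we get
\[
\det S_m(\Theta,u)=\sum_{j,b}\frac{d_{jb}}{j!}\sum_{k=0}^m\rho_{m,k,j}\,\alpha_w^{m-k}\Bigl(\frac{\alpha_U}3\Bigr)^{k+b},\qquad
\rho_{m,k,j}=\frac{(m-k+j)!}{(m-k)!\,m^j}.
\]
Now $\alpha_U=\alpha_w+\alpha_u/m$ and $\int_w\alpha_w^m=m!$. It follows that
\[
\frac1{m!}\int_w\det S_m(\Theta,u)=\sum_{j,b}\frac{d_{jb}}{j!}\Bigl(\frac{\alpha_u}{3m}\Bigr)^b\sum_{k=0}^m\rho_{m,k,j}\binom{k+b}b3^{-k}.
\]
We have $0<\rho_{m,k,j}\le(1+r)^r$, and $\rho_{m,k,j}\to1$ as $m\to\infty$ with $k,j$ fixed. The inner sums are thus bounded, so the terms with $b\ge1$ tend to zero. For $b=0$, the inner sum tends to $\sum_k3^{-k}=3/2$ by dominated convergence.
\end{proof}

\subsection{The computation in rank four}
We keep the notation of Lemma~\ref{lem:rob}, and identify $(4,4)$-forms on $\C^4$ with numbers by means of $[v_1\wedge\cdots\wedge v_4]$.

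\begin{lemma}\label{lem:four}
For real $a,x,y$,
\[
\det(a\alpha I+xY+y\wt Y)=\sum_{j+l\le4}\Bigl(24-16jl+64\binom j2\binom l2\Bigr)a^{4-j-l}x^jy^l .
\]
\end{lemma}

\begin{proof}
Let $u=Jv$ and $\omega=v_1\wedge v_3+v_2\wedge v_4$. Then $xY+y\wt Y=M_1M_2$, where
\[
M_1=\begin{pmatrix}v&\bar u\end{pmatrix},\qquad M_2=\ii\begin{pmatrix}x\,\bar v^\top\\-y\,u^\top\end{pmatrix}.
\]
Using $v^\top u=2\omega=-u^\top v$, we find
\[
M_2M_1=\begin{pmatrix}-x\alpha&2\ii\,x\,\overline\omega\\2\ii\,y\,\omega&-y\alpha\end{pmatrix}.
\]
The entries of $M_1$ and $M_2$ have odd degree, so $\tr(M_1M_2)^k=-\tr(M_2M_1)^k$ for all $k\ge1$. The formula $\det=\exp\tr\log$ gives
\[
\det(I+xY+y\wt Y)=\det(I+M_2M_1)^{-1}=\frac1{(1-x\alpha)(1-y\alpha)+4xy[\omega]}.
\]
The coefficient of $x^jy^l$ on the right is
\[
\sum_{i\ge0}(-4)^i\binom ji\binom li[\omega]^i\alpha^{j+l-2i}.
\]
Multiply it by $(a\alpha)^{4-j-l}$, and use $\alpha^4=24$, $\alpha^2[\omega]=4$ and $[\omega]^2=4$.
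\end{proof}

\begin{prop}\label{prop:negative}
There are $p,q>0$ such that
\[
F(p,q):=\cB_s\cB_t\det\bigl(\Theta_0+sp\,Y+tq\,\wt Y\bigr)<0 .
\]
\end{prop}

\begin{proof}
For a polynomial $f(x,y)$, let $\widehat f(p,q)$ be obtained by replacing $x^jy^l$ with $p^jq^l/(j!\,l!)$. Under this map, $\partial_x+\partial_y$ corresponds to
\[
\mathcal L=p\,\partial_p^2+\partial_p+q\,\partial_q^2+\partial_q .
\]
Take $f(x,y)=\det(15\alpha I+xY+y\wt Y)$. Then $F$ is the transform of $f(x-13,y-13)$, so
\[
F=e^{-13\mathcal L}\widehat f .
\]
The exponential is a finite sum, since $\mathcal L$ lowers degrees.

In the variables $\sigma=p+q$ and $\delta=p-q$, Lemma~\ref{lem:four} with $a=15$ gives
\[
\widehat f=24a^4+24a^3\sigma+a^2(8\sigma^2+4\delta^2)+4a\sigma\delta^2+\delta^4,
\]
and we have
\[
\mathcal L=\sigma\partial_\delta^2+\bigl(\sigma\partial_\sigma^2+2\delta\partial_\sigma\partial_\delta+2\partial_\sigma\bigr).
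\]
Give $\sigma$ weight two and $\delta$ weight one. The operator $\sigma\partial_\delta^2$ preserves weight, and the operator in parentheses lowers it by two. The part of $\widehat f$ of weight four is $\delta^4+60\sigma\delta^2+1800\sigma^2$. Hence, up to terms of weight at most two, $F$ equals
\begin{align*}
e^{-13\sigma\partial_\delta^2}\bigl(\delta^4+60\sigma\delta^2+1800\sigma^2\bigr)
&=\delta^4-96\sigma\delta^2+2268\sigma^2\\
&=(\delta^2-42\sigma)(\delta^2-54\sigma).
\end{align*}
Along $\delta=\sqrt{48\sigma}$ we get $F=-36\sigma^2+O(\sigma)$ as $\sigma\to\infty$. For large $\sigma$ this is negative, and the numbers $p,q=(\sigma\pm\delta)/2$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take $p,q$ as in Proposition~\ref{prop:negative}, and set $u=\sqrt p\,v$ and $u'=\sqrt q\,Jv$. Then $Y_u=pY$ and $Y_{u'}^\top=q\wt Y$. Let $u''$ be the column $u'$ followed by $m$ zeros. For every real $t$,
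\[
S_m(\Theta_0+tY_{u'}^\top,u)=S_m(\Theta_0,u)+tY_{u''}^\top .
\]
The determinant of this matrix is a polynomial of degree at most four in $t$. The convergence in Lemma~\ref{lem:borel} therefore holds coefficient by coefficient, and
\[
\lim_{m\to\infty}\frac1{m!}\int_w\cB_t\det\bigl(S_m(\Theta_0,u)+tY_{u''}^\top\bigr)=\frac32F(p,q)<0 .
\]
Fix a large $m$ and put $\Theta_1=S_m(\Theta_0,u)^\top$. By Lemmas~\ref{lem:rob} and~\ref{lem:borel}, this is a member of $\cC_3$ of size $4+m$ on $\C^{4+m}$. Transposition does not change determinants, so
\[
\cB_t\det(\Theta_1+tY_{u''})<0 .
\]
Apply Lemma~\ref{lem:borel} a second time. For large $m'$, the matrix $\Theta_2=S_{m'}(\Theta_1,u'')$ lies in $\cC_3$, has size $4+m+m'$ on $\C^{4+m+m'}$, and satisfies $\det\Theta_2<0$.

Proposition~\ref{prop:split} now provides semipositive curvature matrices $\Psi_1,\dots,\Psi_N$ of size three on $\C^{3N}$ with
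\begin{equation}\label{eq:neg}
\det\Psi_1\wedge\cdots\wedge\det\Psi_N<0 .
\end{equation}
A small perturbation makes them positive and preserves \eqref{eq:neg}. By Proposition~\ref{prop:realize}, they are the curvature matrices, at one and the same point of $\PP^{3N}$, of Griffiths positive metrics $h_1,\dots,h_N$ on $\cO(1)^{\oplus3}$. The product of the third Chern forms is negative near that point.
\end{proof}

\section{Schur forms and determinant twists}\label{sec3}

In this section we derive the remaining results from \eqref{eq:neg}.

\subsection{The leading term obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Put $g_i=\lambda_i-\lambda_{i+1}$, and consider only indices with $g_i>0$. The partition $\lambda'$ has $g_i$ parts equal to $i$. Thus $\sum g_i=\lambda_1$ and $\sum ig_i=n$.

Since $\sum\lfloor g_i/3\rfloor\ge N$, we can distribute the matrices in \eqref{eq:neg} as diagonal blocks among matrices $\Theta_i$ of size $g_i$, using each exactly once. Fill every unused diagonal position with $[w]$ for a new coordinate $w$. The $\Theta_i$ are then semipositive on $\C^{\lambda_1}$, and $\prod_i\det\Theta_i<0$.

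Next add to $\Theta_i$ a sum of $i-1$ matrices $Y_w$, each with its own $g_i$ new coordinates. Call the result $\Theta_i'$. These matrices are semipositive on $\C^n$, and repeated use of Lemma~\ref{lem:cayley} gives
\begin{equation}\label{eq:leading}
\prod_i(\det\Theta_i')^i<0 .
\end{equation}

View $P$ as a conjugation-invariant polynomial $f$ on $M_r(\C)$. On diagonal matrices, $P_\nu$ is the Schur function $s_{\nu'}(x_1,\dots,x_r)$, which is zero or has lexicographically largest monomial $x^{\nu'}$. So the largest monomial of $f$ on diagonal matrices is $x^{\lambda'}$, with coefficient one.

Order the blocks by decreasing $i$, and consider
\begin{equation}\label{eq:blocks}
f\Bigl(\bigoplus_it_iX_i\oplus0_{r-\lambda_1}\Bigr),\qquad X_i\in M_{g_i}(\C),
\end{equation}
as a polynomial in the $t_i$, taken in the same order. We claim that its lexicographically largest term is
\[
\prod_it_i^{ig_i}(\det X_i)^i .
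\]
By invariance and density it suffices to check this for diagonal $X_i$. Let $i$ be the index of the first block. By symmetry, every exponent in a monomial of $f$ is at most $i$. The degree in the first block is therefore at most $ig_i$, with equality only if all exponents in that block equal $i$. In that case, again by symmetry, the remaining exponents are at most the next part of $\lambda'$. Repeating the argument block by block proves the claim.

Substitute $X_i=\Theta_i'$ in \eqref{eq:blocks}. Choose the $t_i>0$ so that the lexicographically largest term dominates. By \eqref{eq:leading}, $f$ is then negative on the semipositive matrix $\bigoplus_it_i\Theta_i'\oplus0$. A small perturbation and Proposition~\ref{prop:realize} give the required metric.

Finally, the largest monomial of $c_\lambda$ in the Chern roots is $x^{\lambda'}$, with coefficient one. Hence $c_\lambda$ has the form required of $P$.
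\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
By Theorem~\ref{thm:schur}, it suffices to count the partitions of $n$ with $\gamma(\lambda)<N$. Write $\lambda_i-\lambda_{i+1}=3b_i+e_i$ with $e_i\in\{0,1,2\}$. Since $\sum b_i<N$ and $b_i=0$ for $i>n$, there are at most $(n+1)^N$ choices for $(b_i)$. Since $\sum ie_i\le n$, for every $\tau>0$ the number of choices for $(e_i)$ is at most
\[
e^{n\tau}\prod_{i\ge1}(1+e^{-i\tau}+e^{-2i\tau})
\le\exp\Bigl(n\tau+\frac1\tau\int_0^\infty\log\frac{1-e^{-3x}}{1-e^{-x}}\,dx\Bigr)
=\exp\Bigl(n\tau+\frac{\pi^2}{9\tau}\Bigr).
\]
With $\tau=\pi/(3\sqrt n)$, the total is at most $(n+1)^Ne^{2\pi\sqrt n/3}$. By Hardy--Ramanujan \cite{HR}, the number of all partitions of $n$ is $\exp\bigl((\pi\sqrt{2/3}+o(1))\sqrt n\bigr)$. The corollary follows because $\pi\sqrt{2/3}-2\pi/3>0.47$.
\end{proof}

\subsection{Twisting by the determinant}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
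Fix a semipositive curvature matrix $\Theta$ of size $d$ on $\C^d$ with $\det\Theta<0$, for instance the direct sum of the matrices in \eqref{eq:neg}. Write $c_k(\Theta)$ for the sum of its principal minors of size $k$. For $r=d+m$, take new coordinates $w=(w_1,\dots,w_m)$ and put
\[
\Theta'=\Theta\oplus Y_w,\qquad\beta=\tr\Theta'=c_1(\Theta)+\alpha_w .
\]
By \eqref{eq:minor},
\[
\det(\Theta'+t\beta I)=\Bigl(\sum_{b=0}^d(t\beta)^bc_{d-b}(\Theta)\Bigr)\Bigl(\sum_{k=0}^m(t\beta)^k\alpha_w^{m-k}\Bigr).
\]
Consequently,
\[
\frac1{m!}\int_w\det(\Theta'+t\beta I)=\sum_{b=0}^dt^b\,c_1(\Theta)^b\,c_{d-b}(\Theta)\sum_{k=0}^m\binom{k+b}bt^k .
\]
For $0\le t\le\frac12$ the inner sum lies between $1$ and $2^{b+1}$. The term with $b=0$ is therefore at most $\det\Theta$, and the other terms are $O(t)$ uniformly in $m$. Hence there is $t_0>0$, independent of $m$, such that
\[
\det(\Theta'+t\beta I)<0\qquad\text{for }0\le t\le t_0 .
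\]
For each $m$, compactness of $[0,t_0]$ lets us perturb $\Theta'$ to a positive curvature matrix with the same property. Proposition~\ref{prop:realize} completes the proof.
\end{proof}

\begin{thebibliography}{Wan26}

\bibitem[BP13]{BP}
Z.~B{\l}ocki and S.~Pli\'s, \emph{Squares of positive $(p,p)$-forms}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 27--32.

\bibitem[Bre06]{Bre}
H.-P. Breuer, \emph{Optimal entanglement criterion for mixed quantum states}, Phys. Rev. Lett. \textbf{97} (2006), 080501.

\bibitem[CSS13]{CSS}
S.~Caracciolo, A.~D. Sokal and A.~Sportiello, \emph{Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians}, Adv. in Appl. Math. \textbf{50} (2013), 474--594.

\bibitem[DS80]{DS}
J.-P. Demailly and H.~Skoda, \emph{Relations entre les notions de positivit\'es de P.~A. Griffiths et de S.~Nakano pour les fibr\'es vectoriels}, Lecture Notes in Math. \textbf{822}, Springer, 1980, 304--309.

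\bibitem[DF22]{DF}
S.~Diverio and F.~Fagioli, \emph{Pointwise universal Gysin formulae and applications towards Griffiths' conjecture}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022).

\bibitem[Du26]{Du}
Y.-H. Du, \emph{Griffiths positivity does not imply positivity of the top Chern form}, arXiv:2610.05931.

\bibitem[Fag22]{Fag}
F.~Fagioli, \emph{A note on Griffiths' conjecture about the positivity of Chern--Weil forms}, Differential Geom. Appl. \textbf{81} (2022), 101848.

\bibitem[Fin22]{Fin}
S.~Finski, \emph{On characteristic forms of positive vector bundles, mixed discriminants, and pushforward identities}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 1539--1579.

\bibitem[FL83]{FL}
W.~Fulton and R.~Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. (2) \textbf{118} (1983), 35--60.

\bibitem[Gri69]{Gri}
P.~A. Griffiths, \emph{Hermitian differential geometry, Chern classes, and positive vector bundles}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 185--251.

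\bibitem[Gul12]{Gul}
D.~Guler, \emph{On Segre forms of positive vector bundles}, Canad. Math. Bull. \textbf{55} (2012), 108--113.

\bibitem[Hal06]{Hall}
W.~Hall, \emph{A new criterion for indecomposability of positive maps}, J. Phys. A \textbf{39} (2006), 14119--14131.

\bibitem[HR18]{HR}
G.~H. Hardy and S.~Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

\bibitem[HK74]{HK}
R.~Harvey and A.~W. Knapp, \emph{Positive $(p,p)$ forms, Wirtinger's inequality, and currents}, Value Distribution Theory, Part~A, Dekker, 1974, 43--62.

\bibitem[Li21]{Li}
P.~Li, \emph{Nonnegative Hermitian vector bundles and Chern numbers}, Math. Ann. \textbf{380} (2021), 21--41.

\bibitem[Rob85]{Rob}
A.~G. Robertson, \emph{Positive projections on $C^*$-algebras and an extremal positive map}, J. London Math. Soc. (2) \textbf{32} (1985), 133--140.

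\bibitem[TH00]{TH}
B.~M. Terhal and P.~Horodecki, \emph{Schmidt number for density matrices}, Phys. Rev. A \textbf{61} (2000), 040301.

\bibitem[Wan26]{Wan}
X.~Wan, \emph{Positivity of the third Chern form for Griffiths positive vector bundles}, arXiv:2601.10424.

\end{thebibliography}

\end{document}
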